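\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\nor}{\mathcal{N}}
\newcommand{\norp}{\mathcal{N}^{\perp}}
\newcommand{\loe}{\beta^{-}}
\newcommand{\upe}{\beta^{+}}
\newcommand{\bs}{\boldsymbol{\Sigma}}
\newcommand{\bp}{\boldsymbol{\Pi}}
\newcommand{\res}{{\restriction}}
\DeclareMathOperator{\Rec}{Rec}

\title{A short proof of the complexity results for Rauzy's noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
G.~Rauzy described the numbers normal to base $b$, and the numbers whose addition preserves normality, by means of the lower and upper \emph{noise} of a digit sequence. D.~Airey, S.~Jackson, and B.~Mance located the level, sublevel, and superlevel sets of both noises in the Borel hierarchy, finding sets complete for $\bp^0_2$, $\bp^0_3$, and $\bp^0_4$. We give a short, elementary proof of their full theorem. All the lower bounds come from one explicit way of concatenating initial segments of a single normal sequence, for which the noise can be computed exactly.
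\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $b\geq 2$, and put $\theta=\frac{b-1}{b}$ and $\N=\{1,2,\dots\}$. The \emph{digits} of a real $x$ are the $c_i\in\{0,\dots,b-1\}$, not eventually equal to $b-1$, for which $x=\lfloor x\rfloor+\sum_{i\geq1}c_ib^{-i}$. If every word of every length $\ell$ occurs in $c_1c_2\cdots$ with limiting frequency $b^{-\ell}$, then $x$ and its digit sequence are called \emph{normal}. Write $\nor(b)$ for the set of normal reals, and
\[
\norp(b)=\{y\in\R\colon y+\nor(b)\subseteq\nor(b)\}.
\]

\subsection{Normality preserving functions}

The study of translations which preserve normality goes back to D.~D.~Wall \cite{Wall}, who showed that $\Q\subseteq\norp(b)$. G.~Rauzy \cite{Rauzy} determined $\norp(b)$ completely: it consists of the reals whose digits can be guessed from boundedly many neighboring digits with arbitrarily small error rate. The best achievable error rate is the noise, defined in \S\ref{intro:results}. V.~Becher, O.~Carton, and S.~Figueira \cite{BCF} have since given sharp inequalities between noise and block entropy in base $2$.

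\subsection{Descriptive complexity}

In a metrizable space, $\bs^0_1$ is the class of open sets, $\bp^0_\xi$ is the class of complements of $\bs^0_\xi$ sets, and $\bs^0_{\xi+1}$ is the class of countable unions of $\bp^0_\xi$ sets. Only $\xi\leq4$ will occur. These classes are closed under finite unions, finite intersections, and continuous preimages. A set is \emph{$\bp^0_\xi$-complete} if it lies in $\bp^0_\xi$ and not in $\bs^0_\xi$. We say that $P\subseteq2^\omega$ \emph{reduces} to $A\subseteq\R$ if $P=f^{-1}(A)$ for some continuous $f\colon2^\omega\to\R$. The Cantor space $2^\omega$ has a subset in $\bp^0_\xi\setminus\bs^0_\xi$ \cite[Theorem 22.4]{Kechris}. Hence a $\bp^0_\xi$ set of reals is complete once every $\bp^0_\xi$ subset of $2^\omega$ reduces to it.

The first completeness theorem for normal numbers is due to H.~Ki and T.~Linton \cite{KiLinton}, who placed $\nor(b)$ exactly at the level $\bp^0_3$. D.~Airey, S.~Jackson, D.~Kwietniak, and B.~Mance \cite{AJKM} extended it to generic points in subshifts with a weak specification property. At the next level, V.~Becher and T.~A.~Slaman \cite{BecherSlaman} showed that the reals normal to no base form a $\bp^0_4$-complete set.

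\subsection{Results of this paper}\label{intro:results}

A \emph{block function} of width $\ell\geq1$ is a map $E$ from $\ell$-tuples of digits to digits. Let $\sE_\ell$ be the finite set of these maps. For a real $x$ with digits $c_1c_2\cdots$, put
\begin{align*}
\beta_E(x,N)&=\frac1N\,\bigl|\{1\leq i\leq N\colon c_i\neq E(c_{i+1},\dots,c_{i+\ell})\}\bigr|,\\
\beta_\ell(x,N)&=\min_{E\in\sE_\ell}\beta_E(x,N).
\end{align*}
The \emph{lower} and \emph{upper noise} of $x$ are
\[
\loe(x)=\inf_\ell\,\liminf_{N\to\infty}\beta_\ell(x,N),\qquad
\upe(x)=\inf_\ell\,\limsup_{N\to\infty}\beta_\ell(x,N).
\]
Since $\beta_\ell(x,N)$ is nonincreasing in $\ell$, the infima are also limits. Both noises lie in $[0,\theta]$, because for each $N$ some constant block function is right at least $N/b$ times.

\begin{defn}
For $0\leq s\leq\theta$ put
\begin{align*}
A_1(s)&=\{x\colon\loe(x)\leq s\},& A_3(s)&=\{x\colon\upe(x)\leq s\},\\
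A_2(s)&=\{x\colon\loe(x)\geq s\},& A_4(s)&=\{x\colon\upe(x)\geq s\},\\
L(s)&=\{x\colon\loe(x)=s\},& U(s)&=\{x\colon\upe(x)=s\}.
\end{align*}
\end{defn}

Our purpose is to give a short proof of the main theorem of \cite{AJM}.

\begin{thm}[Airey, Jackson, and Mance]\label{mt}
The following hold in every base $b\geq2$.
\begin{enumerate}
\item If $0\leq s<\theta$, then $A_1(s)$ is $\bp^0_4$-complete and $A_3(s)$ is $\bp^0_3$-complete.
\item If $0<s\leq\theta$, then $A_2(s)$ is $\bp^0_3$-complete and $A_4(s)$ is $\bp^0_2$-complete.
\item If $0<s<\theta$, then $L(s)$ is $\bp^0_4$-complete and $U(s)$ is $\bp^0_3$-complete.
\end{enumerate}
\end{thm}

\begin{cor}
Each of $\nor(b)$ and $\norp(b)$ is $\bp^0_3$-complete.
\end{cor}

\begin{proof}
Rauzy \cite{Rauzy} proved that $\nor(b)=A_2(\theta)$ and $\norp(b)=A_3(0)$.
\end{proof}

The proof in the arXiv version of \cite{AJM} builds a separate reduction for each $A_i(s)$. For the most part it spreads a random sequence over arithmetic progressions and controls all block functions by Borel--Cantelli arguments. The hardest case is $A_1(s)$, which also needs several uniform probabilistic estimates and a search procedure. We know of no other proof of that case.

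Here the random digits are replaced by initial segments of one normal sequence. They are kept contiguous, so that error counts simply add. This gives exact formulas for the noise (Theorem~\ref{formula}), and each lower bound in Theorem~\ref{mt} then amounts to choosing a sequence of numbers $r_k$. Beyond the facts about Borel classes recalled above, the proof uses only the existence of a normal number.

Several ingredients come from earlier work. The device of repeating a random segment periodically, so that only a wide block function can exploit it, is from the treatment of $A_1(s)$ in \cite{AJM}. The second proof for $A_3(s)$ given there uses, as we do, noise levels decreasing to $s$ on successive long intervals. Padding a normal sequence with zeros is the dilution argument of J.~Dai, J.~Lathrop, J.~Lutz, and E.~Mayordomo \cite{DLLM}. S.~Nandakumar and S.~K.~Vangapelli \cite{NV} concatenate rapidly growing powers of padded de Bruijn words, much as in Lemma~\ref{concat}. Repeated initial segments of generic points are used in \cite{AJKM} to reduce the set $\{\alpha\in\N^\N\colon\alpha(n)\to\infty\}$. Lemma~\ref{code} is a routine normal form of the kind found in \cite[\S23.A]{Kechris}. What we add is the formula for $\loe$ in Theorem~\ref{formula} and the resulting uniform derivation of all the cases.

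\begin{rem}
One may instead guess each digit from the $\ell$ digits before it. This defines different noise functions \cite[Proposition 1]{BCF}, but the proof below applies to them as well. One counts errors in the other direction and lets the function $E_p$ of \S\ref{sec:noise} return its first argument.
\end{rem}

\section{A formula for the noise}\label{sec:noise}

For $\alpha\in\N^\N$, let $\Rec(\alpha)$ be the set of values which $\alpha$ takes infinitely often. This section proves the following.

\begin{thm}\label{formula}
Let $r_1,r_2,\ldots\in[0,\theta]$. There are continuous maps $\varphi,\psi\colon\N^\N\to\R$ such that, for every $\alpha$,
\[
\upe(\varphi(\alpha))=\limsup_{n\to\infty}r_{\alpha(n)},\qquad
\loe(\psi(\alpha))=\inf\{r_k\colon k\in\Rec(\alpha)\},
\]
where $\inf\emptyset$ is taken to be $\theta$.
\end{thm}

For $E\in\sE_\ell$ and a word $w=d_1\cdots d_n$, let $e_E(w)$ be the number of errors of $E$ inside $w$, that is, of $1\leq i\leq n-\ell$ with $d_i\neq E(d_{i+1},\dots,d_{i+\ell})$. Concatenation creates at most $\ell$ new errors at each junction, so for any words $v_1,\dots,v_q$,
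\begin{equation}\label{add}
0\leq e_E(v_1\cdots v_q)-\sum_{j=1}^q e_E(v_j)\leq q\ell.
\end{equation}
Write $w^j$ for $j$ consecutive copies of $w$, and put $N_n=(n+1)!-1$.

\begin{lem}\label{concat}
For each $n\in\N$ let $w_n$ be a word of length $n$ beginning with $0$, and let $x\in[0,1)$ have digits $w_1^{1!}\,w_2^{2!}\,w_3^{3!}\cdots$. Fix $E\in\sE_\ell$ and put $a_n=e_E(w_n)/n$. Then $\beta_E(x,N_n)-a_n\to0$, and
\[
\liminf_{N}\beta_E(x,N)=\liminf_n a_n,\qquad
\limsup_{N}\beta_E(x,N)=\limsup_n a_n.
\]
\end{lem}

\begin{proof}
Since $n\cdot n!=N_n-N_{n-1}$, the copies of $w_n$ fill the positions in $(N_{n-1},N_n]$. Give each of these positions the weight $a_n\in[0,1]$, so that a copy of $w_n$ has total weight $e_E(w_n)$. Let $M(N)$ be the mean weight of the first $N$ positions.

For $N\in(N_{n-1},N_n]$, the first $N$ digits consist of some number $q$ of complete copies of words $w_j$, followed by fewer than $n$ digits. We have $q=o(N)$ because the lengths of the words tend to infinity, and $n=o(N)$ because $N\geq n!$. Also, $N\beta_E(x,N)$ differs from the number of errors inside these $N$ digits by at most $\ell$. So \eqref{add} gives
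\[
|\beta_E(x,N)-M(N)|\leq\frac{(q+2)\ell+n}{N}\longrightarrow0.
\]
Every limit point of the means $M(N)$ lies between $\liminf a_n$ and $\limsup a_n$. Finally, $|M(N_n)-a_n|\leq N_{n-1}/N_n\to0$, so both bounds are attained.
\end{proof}

Fix a normal sequence $u$ beginning with $0$, and let $u\res m$ be its initial segment of length $m$. For $n,p\in\N$ and $r\in[0,\theta]$, let $w(n,r,p)$ consist of the first $n$ digits of
\[
(u\res m)\,(u\res p)\,(u\res p)\,(u\res p)\cdots,\qquad\text{where } m=\lfloor rn/\theta\rfloor\leq n.
\]
This word begins with $0$. Let $E_p\in\sE_p$ be the block function which returns its last argument. It makes no errors inside a word of period $p$.

The next lemma says that the best error rate on $w(n,r,p)$ is about $r$, but that a fixed block function does no better than chance when $p$ is large.

\begin{lem}\label{words}
Fix $E\in\sE_\ell$. The following hold uniformly in $r\in[0,\theta]$.
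\begin{enumerate}
\item[(a)] For fixed $p$, $\frac1n e_E(w(n,r,p))\geq r-o(1)$ as $n\to\infty$.
\item[(b)] For fixed $p$, $\frac1n e_{E_p}(w(n,r,p))\leq r+o(1)$ as $n\to\infty$.
\item[(c)] $\frac1n e_E(w(n,r,p))\to\theta$ as $\min\{n,p\}\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Exactly $(b-1)b^\ell$ of the $b^{\ell+1}$ words of length $\ell+1$ contain an error of $E$. By normality, $e_E(u\res m)/m\to\theta$. So for each $\epsilon>0$ there is a $C$ with
\begin{equation}\label{normal}
|e_E(u\res m)-\theta m|\leq\epsilon m+C\qquad\text{for all }m\geq0.
\end{equation}
Let $w=w(n,r,p)$ and $m=\lfloor rn/\theta\rfloor$. Then $|e_E(u\res m)-rn|\leq\epsilon n+C+1$, so $e_E(u\res m)=rn+o(n)$ uniformly in $r$. This holds for every block function, including $E_p$. Since $w$ is $u\res m$ followed by a word of period $p$, \eqref{add} gives
\[
e_E(w)\geq e_E(u\res m),\qquad e_{E_p}(w)\leq e_{E_p}(u\res m)+2p.
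\]
These prove (a) and (b).

For (c), note that $w$ is a concatenation of at most $n/p+2$ initial segments of $u$. Summing \eqref{normal} over them and using \eqref{add}, we get
\[
\Bigl|\frac{e_E(w)}{n}-\theta\Bigr|\leq\epsilon+(C+\ell)\Bigl(\frac1p+\frac2n\Bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{formula}]
Let $\varphi(\alpha)$ and $\psi(\alpha)$ be the reals built in Lemma~\ref{concat} from
\[
w_n=w(n,r_{\alpha(n)},1)\qquad\text{and}\qquad w_n=w(n,r_{\alpha(n)},\alpha(n)),
\]
respectively. Their first $N_n$ digits depend only on $\alpha(1),\dots,\alpha(n)$, so both maps are continuous.

First let $x=\varphi(\alpha)$ and $\rho=\limsup_n r_{\alpha(n)}$. Lemmas~\ref{concat} and~\ref{words}(b) give
\[
\upe(x)\leq\limsup_N\beta_{E_1}(x,N)\leq\rho.
\]
For fixed $\ell$, apply Lemmas~\ref{concat} and~\ref{words}(a) to each of the finitely many $E\in\sE_\ell$. This gives $\beta_\ell(x,N_n)\geq r_{\alpha(n)}-o(1)$. Hence $\upe(x)\geq\rho$.

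Now let $x=\psi(\alpha)$ and $\rho=\inf\{r_k\colon k\in\Rec(\alpha)\}$. A minimum over a finite set commutes with $\liminf$, so Lemma~\ref{concat} gives
\[
\loe(x)=\inf_E\,\liminf_N\beta_E(x,N)=\inf_E\,\liminf_n\frac{e_E(w_n)}{n},
\]
where $E$ ranges over block functions of all widths. If $k\in\Rec(\alpha)$, then Lemma~\ref{words}(b), applied to $E_k$ along those $n$ with $\alpha(n)=k$, shows that $\loe(x)\leq r_k$. Since also $\loe(x)\leq\theta$, we have $\loe(x)\leq\rho$.

Conversely, fix $E$ and take a subsequence along which $e_E(w_n)/n$ tends to its lower limit. After thinning it, we may assume that $\alpha(n)$ either has a constant value $k$ or tends to infinity along it. In the first case $k\in\Rec(\alpha)$, and the limit is at least $r_k\geq\rho$ by Lemma~\ref{words}(a). In the second case the limit is $\theta\geq\rho$ by Lemma~\ref{words}(c). Hence $\loe(x)\geq\rho$.
\end{proof}

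\section{Proof of Theorem~\ref{mt}}

We begin with the upper bounds. Let $\exists^\infty$ mean ``for infinitely many'' and $\forall^\infty$ mean ``for all but finitely many.'' With $i,\ell,N$ ranging over $\N$,
\begin{align*}
x\in A_1(s)&\iff\forall i\ \exists\ell\ \exists^\infty N\quad\beta_\ell(x,N)<s+1/i,\\
x\in A_2(s)&\iff\forall i\ \forall\ell\ \forall^\infty N\quad\beta_\ell(x,N)>s-1/i,\\
x\in A_3(s)&\iff\forall i\ \exists\ell\ \forall^\infty N\quad\beta_\ell(x,N)<s+1/i,\\
x\in A_4(s)&\iff\forall i\ \forall\ell\ \exists^\infty N\quad\beta_\ell(x,N)>s-1/i.
\end{align*}
Each digit is locally constant on the $\bp^0_2$ set $\R\setminus\Q$, so each inequality on the right defines a relatively clopen subset of it. The irrational parts of the four sets are therefore $\bp^0_4$, $\bp^0_3$, $\bp^0_3$, and $\bp^0_2$ in $\R$, respectively. The rational parts are countable, hence $\bp^0_3$. For $s>0$ the set $A_4(s)$ contains no rationals, since some $E_p$ errs only finitely often on an eventually periodic sequence. So all four sets lie in the stated classes, and so do $L(s)=A_1(s)\cap A_2(s)$ and $U(s)=A_3(s)\cap A_4(s)$.

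For the lower bounds we use $\Rec$ to code membership in countably many $\bp^0_2$ sets at once.

\begin{lem}\label{code}
Let $G_1,G_2,\ldots$ be $\bp^0_2$ subsets of $2^\omega$. There is a continuous map $z\mapsto\alpha_z$ from $2^\omega$ to $\N^\N$ with $\Rec(\alpha_z)=\{k\colon z\in G_k\}$ for all $z$.
\end{lem}

\begin{proof}
Write $G_k=\bigcap_jO_{k,j}$ with $O_{k,1}\supseteq O_{k,2}\supseteq\cdots$ open. Split each $O_{k,j}$ into disjoint, possibly empty, clopen sets $C_{k,j,m}$, $m\in\N$. Then $z\in G_k$ if and only if $z\in C_{k,j,m}$ for infinitely many pairs $(j,m)$. Fix a bijection $n\mapsto(k_n,j_n,m_n)$ from $\N$ to $\N^3$, and put
\[
\alpha_z(n)=\begin{cases}k_n&\text{if }z\in C_{k_n,j_n,m_n},\\ n&\text{otherwise.}\end{cases}
\]
Each coordinate is locally constant in $z$. The second clause produces any given value at most once, so it has no effect on $\Rec(\alpha_z)$.
\end{proof}

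It remains to reduce an arbitrary $P\subseteq2^\omega$ of the appropriate class to each of the six sets. In each case we specify sets $G_k$ and numbers $r_k$. We then take $\alpha_z$ from Lemma~\ref{code} and $\varphi,\psi$ from Theorem~\ref{formula}. The reduction is $z\mapsto\varphi(\alpha_z)$ for the upper noise and $z\mapsto\psi(\alpha_z)$ for the lower noise.

\medskip
\noindent\emph{The sets $A_3(s)$ and $U(s)$, for $s<\theta$.}
Let $P\in\bp^0_3$. Write $2^\omega\setminus P=\bigcup_kG_k$ with $G_k\in\bp^0_2$, and put $r_k=s+(\theta-s)/k$. If $z\in P$, then $\Rec(\alpha_z)=\emptyset$, so $\alpha_z(n)\to\infty$ and $\upe(\varphi(\alpha_z))=s$. If $z\notin P$, then $\Rec(\alpha_z)$ contains some $k$, and $\upe(\varphi(\alpha_z))\geq r_k>s$.

\medskip
\noindent\emph{The set $A_2(s)$, for $s>0$.}
Take $P$ and the $G_k$ as in the previous case, and put $r_k=0$ for all $k$. Then $\loe(\psi(\alpha_z))$ is $\theta$ if $z\in P$, and $0$ otherwise.

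\medskip
\noindent\emph{The set $A_4(s)$, for $s>0$.}
Let $P\in\bp^0_2$. Put $G_1=P$ and $r_1=\theta$, and for $k\geq2$ put $G_k=\emptyset$ and $r_k=0$. Then $\upe(\varphi(\alpha_z))$ is $\theta$ if $z\in P$, and $0$ otherwise.

\medskip
\noindent\emph{The sets $A_1(s)$ and $L(s)$, for $s<\theta$.}
Let $P\in\bp^0_4$, and write $P=\bigcap_iS_i$ with $S_1\supseteq S_2\supseteq\cdots$ in $\bs^0_3$. Fix a bijection $\langle\cdot,\cdot\rangle\colon\N^2\to\N$. Write $S_i=\bigcup_jG_{\langle i,j\rangle}$ with $G_{\langle i,j\rangle}\in\bp^0_2$, and put $r_{\langle i,j\rangle}=s+(\theta-s)/i$. Then
\[
\loe(\psi(\alpha_z))=\inf\Bigl\{s+\frac{\theta-s}{i}\colon z\in S_i\Bigr\}.
\]
If $z\in P$, this equals $s$. If $z\notin P$, then $z$ lies in only finitely many $S_i$, so it exceeds $s$.

\medskip
This completes the proof of Theorem~\ref{mt}.\qed

\end{document}
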